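\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ov}{\overline}

\title{The prime-to-$p$ criterion for good reduction\\ of hyperbolic polycurves in higher dimension}
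\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagamachi proved that a hyperbolic polycurve of dimension $n\geq3$ has good reduction if inertia acts trivially on its prime-to-$p$ fundamental group up to inner automorphisms, provided that $p$ exceeds a tower of exponentials whose height grows with $n$.
We replace the tower by a single exponential.
For polycurves with sections we obtain bounds independent of the dimension. In the proper case $p>2g(2g-2)+1$ suffices, where $g$ is the largest genus of a fiber.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $K$ is a discretely valued field with valuation ring $O_K$ and residue characteristic $p>0$.
We fix a separable closure $K^{\sep}$ and an inertia subgroup $I_K\subset \mathrm{Gal}(K^{\sep}/K)$.
For a profinite group $G$, the symbols $G^{p'}$ and $G^{l}$ stand for its maximal pro-prime-to-$p$ and pro-$l$ quotients.

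Good reduction of an abelian variety over $K$ can be read off from the action of $I_K$ on a Tate module \cite{ST}.
For a hyperbolic curve, Oda \cite{Oda} and Tamagawa \cite{Tam} showed that the same role is played by the outer action of $I_K$ on the pro-$l$ geometric fundamental group.
Nagamachi \cite{Nag1,Nag2} took up the question for \emph{hyperbolic polycurves}. These are the varieties with a factorization
\begin{equation}\label{tower}
X=X_n\xrightarrow{f_n}X_{n-1}\xrightarrow{f_{n-1}}\cdots\xrightarrow{f_2}X_1\xrightarrow{f_1}X_0=\Spec K
\end{equation}
into families of hyperbolic curves.
The pro-$l$ group for a single $l$ no longer suffices \cite[Example 8.2]{Nag2}, and one considers the following conditions.
\begin{description}
\item{(A)} The sequence \eqref{tower} is the generic fiber of a sequence of families of hyperbolic curves $\fX_n\to\cdots\to\fX_0=\Spec O_K$.
\item{(B)} The homomorphism $I_K\to\Out(\pi_1(X_{K^{\sep}})^{p'})$ is trivial.
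\end{description}
Condition (A) implies (B). If $X$ is proper, the existence of any proper smooth model implies (B) \cite[Theorems 1.1 and 1.2]{Nag2}.
Our subject is the converse.

We assume $n\geq 2$. Let the fibers of $f_i$ have genus $g_i$ and $r_i$ cusps, and put
\[
e_i=2g_i-2+r_i,\qquad \beta_i=\max\{2g_i,\ r_i-1\}.
\]
Let $b$ be the largest first Betti number of a fiber of one of $f_2,\dots,f_n$.
Sections in the statements below need only be defined over $K^{\sep}$.

\begin{thm}\label{thm:proper}
Let $X$ be proper and put $g=\max\{g_2,\dots,g_n\}$.
In each of the following cases, (A), (B) and the existence of a proper smooth model of $X$ are equivalent.
\begin{enumerate}
\item $p>2g(2g-2)^{n-2}+1$.
\item $p>2g(2g-2)+1$, and each of $f_3,\dots,f_{n-1}$ has a section.
\item $p>2g+1$, and each of $f_2,\dots,f_{n-1}$ is isotrivial. The second condition is automatic if $g=2$.
\end{enumerate}
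\end{thm}

This is a special case of the next result, in which $X$ need not be proper.

\begin{thm}\label{thm:general}
Put $\varepsilon_k=1$ if $X_k$ is proper and $f_k$ has a section, and $\varepsilon_k=e_k$ otherwise.
Suppose that $p>\beta_m+1$ for $2\leq m\leq n$, and that
\[
p>\beta_m\, e_i\prod_{i<k<m}\varepsilon_k\ +1
\]
whenever $2\leq i<m\leq n$ and $f_i$ is not isotrivial.
Then (A) and (B) are equivalent.
In particular, they are equivalent for every hyperbolic polycurve when $p>b(b-1)^{n-2}+1$.
\end{thm}

At the cost of a large constant, the dimension can be removed from the bound for a wider class of polycurves.
Call an index $i$ with $2\leq i\leq n-1$ \emph{exceptional} if none of the following holds:
\begin{itemize}
\item $f_i$ is isotrivial;
\item the divisor of cusps of $f_i$ has a section over $X_{i-1}$;
\item $X_i$ is proper and $f_i$ has a section.
\end{itemize}
For example, a tower of affine curves whose cusps are given by sections has no exceptional index.

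\begin{thm}\label{thm:uniform}
There is an explicit function $p_0(b,\mu)$ with the following property.
If \eqref{tower} has at most $\mu$ exceptional indices and $p>p_0(b,\mu)$, then (A) and (B) are equivalent, whatever the dimension of $X$.
\end{thm}

On the way to Theorem \ref{thm:general} we prove the potential form of the criterion.

\begin{thm}\label{thm:potential}
Suppose that $p>\beta_m+1$ for $2\leq m\leq n$.
Then (A) holds over a finite separable extension of $K$ if and only if $I_K$ has finite image in $\Out(\pi_1(X_{K^{\sep}})^{p'})$.
\end{thm}

\begin{rem}
In \cite{Nag2} (see also the survey \cite{Nag3}), the implication (B) $\Rightarrow$ (A) is proved in residue characteristic $0$, for $n=2$ and $p>b+1$, and for $n\geq3$ and $p>2^{b\,t(n)}$, where
\[
t(3)=2^{b^2},\qquad t(k+1)=t(k)\,2^{b^2t(k)^3}.
\]
There $b$ also accounts for $X_1$.
For a proper threefold built from curves of genus $3$, this asks for $p>2^{6\cdot 2^{36}}$, whereas Theorem \ref{thm:proper} asks for $p>25$.
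For proper $X$, \cite{Nag1} and \cite[Theorem 1.1.4]{Nag2} reach $p>2g+1$ in every dimension. They assume more than (B), namely that the actions attached to certain points of $X$ are trivial in $\Aut$ rather than in $\Out$.
\end{rem}

\begin{rem}
For every prime $p\leq 2g+1$, both the criterion and its potential form fail for some proper isotrivial surface with fibers of genus at most $g$ (Example \ref{ex}).
So the bound is optimal in Theorem \ref{thm:proper}.3 and in the proper case of Theorem \ref{thm:potential}.
We do not decide whether (B) implies (A) for all proper polycurves when $p>2g+1$.
Nor do we decide whether the dependence on $\mu$ in Theorem \ref{thm:uniform} is necessary.
\end{rem}

We follow \cite{Nag2} in arguing by induction along \eqref{tower}, and in using an auxiliary prime which is a primitive root modulo $p$.
As is pointed out there, the difficulty in dimension $\geq 3$ is that the prime-to-$p$ fundamental group of the base may have a center.
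The construction of center-free quotients is what produces the tower of exponentials.
We allow a center and study its action instead. There are three ingredients.

\begin{enumerate}
\item \underline{Rigidity.}
A non-isotrivial family of curves over a polycurve with good reduction has potentially good reduction at the generic point of the special fiber.
After this, only the action on $H^1$ of the fiber has to be controlled.
This is an arithmetic counterpart of Shiga's theorem that a non-isotrivial holomorphic family has irreducible monodromy \cite{Shi}.
It differs from the rigidity studied in \cite{Duan}, where good reduction is propagated from one given fiber.

\item \underline{Descent of representations.}
Suppose that a central element acts nontrivially on an irreducible local system $V$ on $X_i$.
Then it acts nontrivially on $f_{i*}V$ or on $R^1f_{i*}V$, as long as the latter has prime-to-$p$ monodromy.
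The rank grows by a factor of at most $e_i$, and a contradiction is reached on $X_0$.

\item \underline{Sections.}
Given a section $s$, one can continue with $s^*V$ in place of $R^1f_{i*}V$, so that the rank does not grow.
The reason is that a nonconstant section has nonzero self-intersection.
There is a variant for cusps.
\end{enumerate}

Section \ref{sec:curves} collects known facts about hyperbolic curves.
Section \ref{sec:first} reduces the problem to one about central elements.
Section \ref{sec:potential} proves Theorem \ref{thm:potential}, Section \ref{sec:center} proves Theorems \ref{thm:proper} and \ref{thm:general}, and Section \ref{sec:uniform} proves Theorem \ref{thm:uniform}.
The appendix contains the example in small residue characteristic.

\section{Reduction and monodromy of hyperbolic curves}\label{sec:curves}

\begin{dfn}
A \emph{hyperbolic curve} of type $(g,r)$ over a scheme $S$ is a scheme $Y=\ov Y\setminus D$.
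Here $\ov Y\to S$ is a proper smooth curve with geometrically connected fibers of genus $g$, the divisor of \emph{cusps} $D$ is finite \'etale of degree $r$ over $S$, and $e:=2g-2+r>0$.
We put $\beta=\max\{2g,r-1\}$, and write $M$ for the coarse moduli scheme of such curves.

A hyperbolic curve over a geometrically connected variety is \emph{isotrivial} if its map to $M$ is constant over the algebraic closure of the ground field.
A hyperbolic curve over the fraction field of a discrete valuation ring $R$ has \emph{good reduction} if it extends to a hyperbolic curve over $R$.
It has \emph{potentially good reduction} if its moduli point lies in $M(R)$.
\end{dfn}

The last property is unchanged when $R$ is replaced by a discrete valuation ring dominating it.

\begin{prop}\label{prop:dvr}
Let $Y$ be a hyperbolic curve over the fraction field of $R$, with geometric fiber $F\subset \ov F$. Let $l$ be a prime invertible in $R$.
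\begin{enumerate}
\item (\cite{Oda}, \cite[Theorem 5.3]{Tam}) $Y$ has good reduction if and only if inertia has trivial image in $\Out(\pi_1(F)^l)$.
\item (\cite[Theorem 2.4]{DM}, \cite{Knu}, \cite[IX, 3.5 and 4.7]{SGA7})
Suppose that inertia fixes the cusps.
Suppose also that it acts unipotently on $H^1(\ov F,\Q_l)$, which is the case if $l\geq3$ and it acts trivially on $H^1(\ov F,\F_l)$.
Then $(\ov Y,D)$ has a stable pointed model over the strict henselization of $R$.
In particular, if $Y$ also has potentially good reduction, then it has good reduction.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:extend}
Let $T$ be a regular noetherian scheme and $U\subset T$ a dense open subscheme.
\begin{enumerate}
\item (\cite{MB}, \cite[Proposition 7.1]{Nag2}) If $T\setminus U$ has codimension $\geq2$, every hyperbolic curve over $U$ extends to one over $T$.
\item (\cite{dJO}, \cite[Theorem A]{Moc}) Suppose that $T\setminus U$ is a strict normal crossing divisor.
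A smooth stable pointed curve over $U$ which has stable reduction at the generic points of $T\setminus U$ extends to a stable pointed curve over $T$.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Theorem 0.4]{Keel}}]\label{prop:keel}
Consider a stable pointed curve with smooth generic fiber over a smooth projective connected curve over an algebraically closed field.
The cotangent line along any marked section has degree $\geq0$.
If this degree is $0$, the map to the coarse moduli space of pointed curves is constant.
\end{prop}

The cited theorem says that the cotangent line is nef, with exceptional locus in the boundary. It applies to all types but $(0,3)$ and $(1,1)$, for which the assertion is elementary.

Fix an odd prime $\lambda$ which is a primitive root modulo $p$.
The order of $\GL_N(\F_\lambda)$ is prime to $p$ for $N<p-1$. Therefore
\begin{equation}\label{small}
\text{every compact subgroup of $\GL_N(\Q_\lambda)$ is pro-$p'$ if $p>N+1$.}
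\end{equation}
Let $Y$ be a hyperbolic curve over a $K$-scheme $S$.
Its \emph{level cover} is the torsor over $S$ under $\GL_{2g}(\F_\lambda)\times S_r$ which classifies bases of $H^1(\ov F,\F_\lambda)$ and orderings of the cusps.
By Serre's lemma, the automorphism group of a geometric fiber $F$ embeds in $\GL_{2g}(\F_l)\times S_r$ for every odd prime $l\neq p$.
Hence, if $p>\beta+1$, the group of the level cover and $\Aut(F)$ both have order prime to $p$.

\begin{prop}[{\cite[X, \S3 and XIII, Appendice I]{SGA1}}]\label{prop:abh}
Let $\fS$ be a smooth $O_K$-scheme of finite type.
A torsor over its generic fiber under a finite group of order prime to $p$ extends to a finite \'etale cover of $\fS$ after a finite tame extension of $K$.
Suppose that $\fS$ is the complement of an \'etale divisor $\fE$ in a proper smooth curve $\ov\fS$ over $O_K$.
Then the normalization of $\ov\fS$ in this cover is a smooth curve, and the reduced preimage of $\fE$ is \'etale over the base ring.
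\end{prop}

We turn to fundamental groups.
For a geometrically connected smooth variety $S$ over $K$ or $K^{\sep}$, put
\[
\Delta_S=\pi_1(S_{K^{\sep}}),\qquad P_S=\Delta_S^{p'}.
\]
For a hyperbolic curve $Y\to S$ with geometric generic fiber $F$, put $\pi=\pi_1(F)^{p'}$.

\begin{prop}[{\cite[Proposition 3.3]{Nag2}, \cite[Section 2]{Stix}}]\label{prop:pi}
The sequence
\[
\pi_1(F)\to\pi_1(Y)\to\pi_1(S)\to1
\]
is exact.
The group $\pi_1(Y)$ acts continuously on $\pi$. This action extends the conjugation action of $\pi_1(F)$, and $\pi\to P_Y$ is equivariant.
The groups $\pi$ and $\pi^l$ for $l\neq p$ have trivial center.
\end{prop}

We use two standard facts without further comment.
The kernel of $\Aut(\pi^l)\to\GL(H^1(F,\F_l))$ is pro-$l$.
An automorphism of a center-free group which commutes with all inner automorphisms is trivial.

\begin{lem}\label{lem:iso}
Let $Y\to S$ be an isotrivial hyperbolic curve over $K^{\sep}$, and $F_0$ its fiber over a rational point.
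Then $Y=(F_0\times Z)/H$ for a connected Galois \'etale cover $Z\to S$ with group $H\subset\Aut(F_0)$, and the image of $\Delta_S$ in $\Out(\pi)$ is $H$.

Suppose that $p\nmid |H|$. Then $\Delta_Y$ acts on $\pi$ through $P_Y$, the sequence $1\to\pi\to P_Y\to P_S\to1$ is exact, and the center of $P_Y$ acts trivially on $\pi$.
\end{lem}

\begin{proof}
The scheme $\mathrm{Isom}_S(F_0\times S,Y)$ is finite and unramified over the reduced scheme $S$, with geometric fibers of constant cardinality. So it is an \'etale $\Aut(F_0)$-torsor.
Take for $Z$ a connected component.
The outer action factors through $H$, and $H$ acts faithfully because it does so on $H^1(F_0,\Q_\lambda)$.
Thus the image of $\Delta_Y$ in $\Aut(\pi)$ is an extension of $H$ by $\mathrm{Inn}(\pi)\cong\pi$.
The remaining assertions follow from this and from the right exactness of pro-$p'$ completion.
\end{proof}

The condition $p\nmid|H|$ holds if $p>\beta+1$. It also holds for $f_1$, which we regard as isotrivial with $H=1$.

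\section{First reduction}\label{sec:first}

Write $\Delta_i=\Delta_{X_i}$ and $P_i=P_{X_i}$. Let $F_i$ be the geometric generic fiber of $f_i$.
Since $P_n\to P_i$ is surjective, condition (B) passes from $X$ to every $X_i$. So does finiteness of the image of $I_K$.
We prove (A) for $X_m$ by induction on $m$. The case $m=1$ is Proposition \ref{prop:dvr}.1.

Let $m\geq2$, and suppose that a model $\fX_{m-1}\to\cdots\to\fX_0$ has been found.
Let $\xi$ be the generic point of the special fiber of $\fX_{m-1}$.
We say that $f_m$ has (potentially) good reduction \emph{at $\xi$} if its generic fiber has this property over $O_{\fX_{m-1},\xi}$.
By Proposition \ref{prop:extend}.1, it is enough to show that $f_m$ has good reduction at $\xi$.
By Proposition \ref{prop:dvr}.1, this depends only on the action of an inertia group $I_\xi\subset\pi_1(X_{m-1})$ at $\xi$.
For this purpose we may therefore assume that $O_K$ is strictly henselian.

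\begin{prop}\label{prop:first}
Assume (B), and let $\tau\in I_\xi$.
There is an element $c\in\Delta_{m-1}$, central in $P_{m-1}$, with the following property.
For every prime $l$ such that $p\nmid|\GL_{\beta_m}(\F_l)|$, the elements $\tau$ and $c$ have the same image in $\Out(\pi_1(F_m)^l)$.
\end{prop}

\begin{proof}
The natural map $P_{m-1}\to\pi_1(\fX_{m-1})^{p'}$ is an isomorphism \cite[Theorem 9.3]{Nag2}.
Since $\tau$ dies in $\pi_1(\fX_{m-1})$, conjugation by $\tau$ is trivial on $P_{m-1}$.

By (B), there is an element $z\in\pi_1(X_m)$ which has the same image in $I_K$ as $\tau$ and acts trivially on $P_m$.
Its image $\ov z\in\pi_1(X_{m-1})$ acts trivially on $P_{m-1}$.
So $c=\ov z^{-1}\tau$ lies in $\Delta_{m-1}$ and is central in $P_{m-1}$.

Let $\rho\colon\pi_1(X_m)\to\Aut(\pi_1(F_m)^l)$ be the action of Proposition \ref{prop:pi}.
The representation $H^1(F_m,\F_l)$ is an extension of two representations of dimension $\leq\beta_m$, so the image of $\rho$ is pro-$p'$.
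Hence $\rho(z)$ commutes with $\rho(\Delta_m)$, which contains the inner automorphisms.
Thus $\rho(z)=1$, and $\ov z$ has trivial outer action.
\end{proof}

\section{Potentially good reduction}\label{sec:potential}

We keep the model $\fX_{m-1}$ and the point $\xi$, but we do not assume (B).

\begin{thm}\label{thm:rigid}
Suppose that $p>\beta_i+1$ for $2\leq i\leq m$.
If $f_m$ does not have potentially good reduction at $\xi$, then $f_m$ is isotrivial.
\end{thm}

For the proof we extend scalars to a complete discrete valuation ring $O$ with algebraically closed residue field $k$, and we replace $O$ by finite extensions freely.
A \emph{good curve} is a scheme $\fB=\ov\fB\setminus\fE$, where $\ov\fB$ is a smooth projective curve over $O$ with connected fibers and $\fE$ is a divisor \'etale over $O$.
Its generic fiber is denoted by $B$.

\begin{lem}\label{lem:stable}
Let $\fB$ be a good curve and $Y\to B$ a hyperbolic curve with $p>\beta+1$.
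After extending $O$, there is a finite \'etale cover $\fB'\to\fB$ by a good curve such that the cusps of $Y_{B'}$ are sections and $Y_{B'}$ extends to a stable pointed curve over $\ov{\fB'}$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:abh} to the level cover, and let $\fB'$ be a connected component of the result.
By Proposition \ref{prop:dvr}.2, the curve $Y_{B'}$ has stable reduction at the generic points of the strict normal crossing divisor $\ov{\fB'}_k\cup\fE'$.
Now apply Proposition \ref{prop:extend}.2.
\end{proof}

\begin{lem}\label{lem:curvecase}
In the situation of Lemma \ref{lem:stable}, suppose that $Y$ does not have potentially good reduction at the generic point of $\fB_k$.
Then $Y\to B$ is isotrivial.
\end{lem}

\begin{proof}
We may assume that $Y$ extends to a stable pointed curve $\ov\fY\to\ov\fB$. Its fibers over $\ov\fB_k$ are singular.
The clutching morphisms are finite \cite{Knu}. So there is a finite cover $C\to\ov\fB_k$ by a smooth connected curve over which the family is glued, along pairs of marked sections, from stable pointed curves $Y_v\to C$ with smooth generic fibers.
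Each pair gives a section of nodes $\nu\colon C\to\ov\fY$. Let $L'$ and $L''$ be the cotangent lines along the two sections of the pair.
We claim that
\begin{equation}\label{degree}
\deg L'+\deg L''\leq0.
\end{equation}

Near a point of $\nu(C)$, the scheme $\ov\fY$ is \'etale locally given by $xy=t$, where $t$ is a function on an \'etale neighborhood in $\ov\fB$.
The non-smooth locus $N$, defined by the first Fitting ideal of the relative differentials, is given by $x=y=0$.
The conormal sheaf $(t)/(t^2)$ of the unramified morphism $N\to\ov\fB$ maps canonically to the symmetric square of the conormal sheaf of $N$ in $\ov\fY$, by $t\mapsto dx\,dy$.
This identifies its pullback by $\nu$ with $L'\otimes L''$.

The function $t$ is nonzero. Let $a\geq1$ be its order along the special fiber. This number is locally constant on $C$, hence constant.
Let $\varpi$ be a uniformizer of $O$.
Division by $\varpi^a$, followed by reduction modulo $\varpi$, is independent of the local choices. It defines a nonzero homomorphism $L'\otimes L''\to\mathcal O_C$.
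This proves \eqref{degree}.

By Proposition \ref{prop:keel}, both degrees in \eqref{degree} vanish.
Each $Y_v$ carries a branch of some node, so by the same proposition each $Y_v$ has constant moduli.
Hence the map from $\ov\fB$ to the projective coarse moduli scheme of stable pointed curves is constant on the special fiber.
The pullback of an ample line bundle then has degree $0$ on the generic fiber too, and the map is constant there.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\fB$ be a good curve and $\fY\to\fB$ a hyperbolic curve with $p>\beta+1$.
After extending $O$, there are a good curve $\fB''$ and an $O$-morphism $\fB''\to\fY$ such that $B''\to B$ is dominant.
\end{lem}

\begin{proof}
Take $\ov\fY\to\ov{\fB'}$ as in Lemma \ref{lem:stable}.
As the moduli stack is separated and $\fB'$ is normal, $\fY\times_\fB\fB'$ is the complement in $\ov\fY$ of the marked sections and of the fibers over $\fE'$.

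The scheme $\ov\fY$ is projective and flat over $O$. Its special fiber is an integral surface, smooth outside finitely many nodes.
By Bertini's theorem, a general hyperplane section of $\ov\fY_k$ is smooth and connected, and avoids the nodes and the marked points over $\fE'_k$. It is also transversal to the marked sections and to the fibers over $\fE'_k$.
Lift the hyperplane to $O$.
The resulting section of $\ov\fY$ is a smooth projective curve over $O$ which meets the boundary in an \'etale divisor. Let $\fB''$ be the complement of this divisor.
The generic fiber of the section is ample, so it is not contained in a fiber over $\ov{\fB'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\phi\colon X_{m-1}\to M$ be the moduli map of $f_m$.
After extending $O$, the level cover of $f_m$ extends to a finite \'etale cover $\fS\to\fX_{m-1}$.
By Propositions \ref{prop:dvr}.2 and \ref{prop:extend}.2, the pullback of $f_m$ extends to a stable pointed curve over $\fS$.
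The locus of singular fibers is closed and contains the generic points of $\fS_k$, so it contains $\fS_k$.
Lemma \ref{lem:curvecase} now shows:
\begin{equation}\label{const}
\text{for every good curve $\fB''\to\fX_{m-1}$, the map $\phi$ is constant on $B''$.}
\end{equation}

Let $\ov O$ be the integral closure of $O$ in an algebraic closure of its fraction field.
We prove by descending induction on $i$ that $\phi$ is constant on the fiber of $X_{m-1}\to X_i$ over each point of $\fX_i(\ov O)$.
For $i=m-1$ there is nothing to prove, and the case $i=0$ is the theorem.

Assume the assertion for some $i\geq1$, and take $x\in\fX_{i-1}(\ov O)$. We may assume that $x$ is defined over $O$.
Let $\fB$ be the fiber of $\fX_i$ over $x$, and let $T$ be the geometric fiber of $X_{m-1}$ over $x$.
Applying Lemma \ref{lem:lift} to the pullbacks of $f_{i+1},\dots,f_{m-1}$ in turn, we obtain a good curve $\fB''\to\fX_{m-1}$ over $x$ with $B''\to B$ dominant.
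By \eqref{const}, $\phi$ takes a single value on $B''$.
The image of $\fB''(\ov O)$ in $\fB(\ov O)$ is infinite. By the induction hypothesis, $\phi$ takes that same value on the fibers of $T\to B$ over all these points.
These fibers are dense in the irreducible variety $T$, so $\phi$ is constant on $T$.
\end{proof}

\begin{prop}\label{prop:pot}
Suppose that $p>\beta_i+1$ for $2\leq i\leq m$, and that $I_K$ has finite image in $\Out(P_m)$.
Then $f_m$ has potentially good reduction at $\xi$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:rigid} we may assume that $f_m$ is isotrivial.
After a finite separable extension of $K$, the outer action of $I_K$ on $P_m$ is trivial, and the presentation $X_m=(F_0\times Z)/H$ of Lemma \ref{lem:iso} is defined over $K$.
Since $p\nmid|H|$, the group $P_{F_0\times Z}$ is an open normal subgroup of $P_m$ with quotient $H$.
The image of $I_K$ in $\Out(P_{F_0\times Z})$ lies in the image of $H$, so it is finite.
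An open subgroup of $I_K$ therefore has trivial outer action on the quotient $P_{F_0}$.
By Proposition \ref{prop:dvr}.1, $F_0$ has potentially good reduction.
The generic fiber of $f_m$ has the same moduli point as $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:potential}]
Necessity follows from the implication (A) $\Rightarrow$ (B).
For sufficiency we run the induction of Section \ref{sec:first}, allowing finite separable extensions of $K$.
By Proposition \ref{prop:pot}, $f_m$ has potentially good reduction at $\xi$.
After a further extension, its level cover is unramified at $\xi$ by Proposition \ref{prop:abh}.
Then $f_m$ has good reduction at $\xi$ by Proposition \ref{prop:dvr}.2.
\end{proof}

\section{The action of the center}\label{sec:center}

Let $f\colon Y\to S$ be a hyperbolic curve over a smooth connected variety over $K^{\sep}$, and let $l\neq p$ be a prime.
Let $c$ be a central element of $P_Y$ and $\ov c$ its image in $P_S$.
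Representations are continuous and finite-dimensional.

Let $V$ be an irreducible $\Q_l$-representation of $P_Y$ on which $c$ acts nontrivially.
Then $c-1$ is invertible on $V$.
The image of $\pi$ in $P_Y$ is normal. So $V$ is semisimple as a representation of $\pi$, and $V^\pi$ is either $V$ or $0$.
In the first case, $V$ is a representation of $P_S$.

In the next two lemmas we assume that $V^\pi=0$. Then the coinvariants $V_\pi$ vanish too. Put
\[
W=H^1(\pi,V)=H^1(F,V).
\]
This is a representation of $\Delta_S$.
As $V$ is tame and $H^0(F,V)=H^2(F,V)=0$, the Grothendieck--Ogg--Shafarevich formula gives $\dim W=e\dim V$.

\begin{lem}\label{lem:key}
If $\Delta_S$ acts on $W$ through $P_S$, then $\ov c-1$ is invertible on $W$.
\end{lem}

\begin{proof}
Let $Z^1$ be the finite-dimensional space of continuous cocycles $u\colon\pi\to V$.
An element $\delta\in\Delta_Y$ acts on it by $(\delta u)(y)=\delta(u(\delta^{-1}\cdot y))$.
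Put $(\partial v)(y)=(y-1)v$. Then
\[
0\to V\xrightarrow{\ \partial\ }Z^1\to W\to0
\]
is an exact sequence of representations of $\Delta_Y$.
The elements acting trivially on $V$ and $W$ act on $Z^1$ through a pro-$l$ group. Hence $\Delta_Y$ acts on $Z^1$ through $P_Y$.

For $x,y\in\pi$, the cocycle relation gives $(xu)(y)=u(y)+(y-1)u(x)$. In other words,
\[
xu-u=\partial(u(x)).
\]
Since $c$ commutes with $x$ on $Z^1$, we get
\[
\partial\big(c(u(x))\big)=c(xu-u)=x(cu)-cu=\partial\big((cu)(x)\big).
\]
So $(cu)(x)=c(u(x))$ for all $u$ and $x$.
It follows that $c-1$ is injective on $Z^1$. It is therefore bijective on $Z^1$, and on $W$.
\end{proof}

\begin{lem}\label{lem:section}
Suppose that $S$ is projective, that $f$ is proper with a section $s$, and that $p>\beta+1$.
If $\Delta_S$ acts on $W$ through $P_S$, then $\ov c$ acts nontrivially on some irreducible constituent of $s^*V$.
\end{lem}

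\begin{proof}
Take the base point of $Y$ on $s$.

Suppose first that the pointed curve $(Y,s)$ has constant moduli.
As in Lemma \ref{lem:iso}, $(Y,s)=((F_0,y_0)\times Z)/H$ with $H\subset\Aut(F_0,y_0)$, and $c$ acts trivially on $\pi$.
Hence $\ov c$ lies in $P_Z=\mathrm{Ker}(P_S\to H)$.
Over $Z$ the pointed family is constant, so $s(\ov c)$ acts trivially on $\pi$ as well.
Then $c^{-1}s(\ov c)$ is a central element of $\pi$, and $c=s(\ov c)$.
Thus $\ov c-1$ is invertible on $s^*V$.

Now suppose that $(Y,s)$ has nonconstant moduli.
Let $\kappa\in H^2(S,\Q_l(1))$ be the first Chern class of the normal bundle of $s$.
By Proposition \ref{prop:keel}, $\kappa$ has nonzero degree on some curve in $S$. So $\kappa\neq0$.

Regard $V$ and $W$ as lisse sheaves. Then $Rf_*V=W[-1]$.
Consider the Gysin map and the restriction map in the derived category of $S$:
\[
s^*V(-1)[-2]\longrightarrow Rf_*V=W[-1]\xrightarrow{\ \mathrm{res}\ }s^*V.
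\]
By the self-intersection formula, their composite is $\kappa\otimes\mathrm{id}_{s^*V}$. Its trace is $(\dim V)\kappa\neq0$.
Therefore $\mathrm{res}$ is a nonzero element of
\[
H^1(S,\Hom(W,s^*V))=H^1(P_S,\Hom(W,s^*V)).
\]
A central element of a group acts trivially on the cohomology of that group.
So $\ov c-1$ cannot be invertible on $\Hom(W,s^*V)$. That is, $\ov c$ has a common eigenvalue on $W$ and on $s^*V$.
By Lemma \ref{lem:key}, this eigenvalue is not $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assume (B), and use the setting of Section \ref{sec:first}.
Let $\tau\in I_\xi$, and let $c$ be as in Proposition \ref{prop:first}. We also write $c$ for its image in each $P_i$ with $i\leq m-1$; this image is central.
The elements $\tau$ and $c$ act in the same way on $H^1(F_m,\Q_\lambda)$.
We claim that this action is unipotent.

Suppose that it is not.
Then $c$ acts nontrivially on some irreducible $\Delta_{m-1}$-constituent $V_{m-1}$ of $H^1(F_m,\Q_\lambda)$.
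We have $\dim V_{m-1}\leq\beta_m$, so $V_{m-1}$ is a representation of $P_{m-1}$ by \eqref{small}.
By descending induction we construct, for $0\leq i\leq m-1$, an irreducible $\Q_\lambda$-representation $V_i$ of $P_i$ on which $c$ acts nontrivially, with
\[
\dim V_i\leq\beta_m\prod_{i<k<m}\varepsilon_k.
\]

Suppose that $V_i$ is given and $i\geq1$. Apply the preceding discussion to $f_i$.
If $V_i^\pi=V_i$, put $V_{i-1}=V_i$.
Otherwise put $W=H^1(\pi,V_i)$. Then $\Delta_{i-1}$ acts on $W$ through $P_{i-1}$.
Indeed, if $f_i$ is isotrivial, this follows from Lemma \ref{lem:iso}.
If it is not, then $i\geq2$ and $\dim W=e_i\dim V_i<p-1$ by hypothesis, so \eqref{small} applies.

If $i\geq2$, $X_i$ is proper and $f_i$ has a section, let $V_{i-1}$ be the constituent given by Lemma \ref{lem:section}.
(Proper polycurves are projective.)
In all other cases let $V_{i-1}$ be any irreducible constituent of $W$, and use Lemma \ref{lem:key}.
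The bound on the dimension is preserved; for $i=1$ this is clear since $\dim V_0=1$.

The group $P_0$ is trivial, so $V_0$ cannot exist. This proves the claim.

It follows that $I_\xi$ acts unipotently on $H^1(\ov F_m,\Q_\lambda)$ and on the permutation representation of the cusps. In particular it fixes the cusps.
By Proposition \ref{prop:pot}, $f_m$ has potentially good reduction at $\xi$.
By Proposition \ref{prop:dvr}.2, it has good reduction at $\xi$. This completes the induction.

The last assertion of the theorem follows from $\beta_i\leq b$ and $e_i\leq b-1$ for $i\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Here $\beta_i\leq2g$ and $e_i\leq2g-2$ for $i\geq2$.
In each of the three cases the hypothesis of Theorem \ref{thm:general} holds, so (B) implies (A).
Condition (A) provides a proper smooth model, and such a model gives (B).
Finally, the coarse moduli space of curves of genus $2$ is affine, so a family of such curves over a proper variety is isotrivial.
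\end{proof}

\section{Bounds independent of the dimension}\label{sec:uniform}

To treat cusps and isotrivial steps, we measure a representation by the structure of its image instead of its rank.

Let $\cV(d)$ be the class of finite groups which are quotients of subgroups of powers of the symmetric group $S_d$.
It contains all groups of order $\leq d$.
A group in $\cV(d)$ generated by $b$ elements has order at most
\[
a(d):=(d!)^{(d!)^b},
\]
because the relatively free group of rank $b$ embeds in the product of copies of $S_d$ indexed by $S_d^b$.

For a prime $q$, let $\cC(q,d)$ be the class of finite groups having a normal $q$-subgroup with quotient in $\cV(d)$.
This class is closed under subgroups, quotients, finite products, and extensions whose kernel is a $q$-group.
Put
\[
\varphi(d)=d^{(b\,a(d))^2},\qquad d_0=3^{b^3},\qquad p_0(b,\mu)=\varphi^{\mu+1}(d_0),
\]
where $\varphi^{\mu+1}$ is the $(\mu+1)$-fold iterate.

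\begin{lem}\label{lem:class}
Let $Y\to S$ be as in Section \ref{sec:center}, with fibers of first Betti number $\leq b$.
Let $q\leq d<p$, and let $V$ be a $\Q_q$-representation of a quotient $G\in\cC(q,d)$ of $P_Y$.
Then every finite quotient of the image of $\Delta_S$ in $\GL(H^1(\pi,V))$ lies in $\cC(q,\varphi(d))$.
\end{lem}

\begin{proof}
Let $\ov G\in\cV(d)$ be the quotient of $G$ by its largest normal $q$-subgroup.
Let $N\subset\pi$ be the intersection of the kernels of all continuous homomorphisms to groups in $\cV(d)$.
It is characteristic of index at most $a(d)$, so it is topologically generated by $b\,a(d)$ elements.
Let $\Delta'$ be the kernel of
\[
\Delta_Y\to\ov G\times\Aut(\pi/N)\times\GL(H^1(N,\F_q)).
\]
The last two factors have order $\leq\varphi(d)$, so $\Delta_Y/\Delta'\in\cV(\varphi(d))$.
It remains to show that $\Delta'$ acts on $H^1(\pi,V)$ through a pro-$q$ group.

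Let $L\subset V$ be a stable lattice.
Each composition factor $A$ of $L/qL$ is a $\ov G$-module, so $N$ acts trivially on it. We get an exact sequence
\[
0\to H^1(\pi/N,A)\to H^1(\pi,A)\to H^1(N,\F_q)\otimes A,
\]
and $\Delta'$ acts trivially on the outer terms.
Hence $\Delta'$ acts unipotently on $H^1(\pi,L/qL)$, and on its submodule $H^1(\pi,L)/q$.
As $H^1(\pi,L)$ is finitely generated over $\Z_q$, the assertion follows.
\end{proof}

An element of a profinite group is called a \emph{$q$-element} if it topologically generates a pro-$q$ group.

\begin{prop}\label{prop:uniform}
Let $0\leq j\leq n-1$, and suppose that at most $\mu$ indices $\leq j$ are exceptional.
Let $q\leq3^b$ be a prime, let $d\geq d_0$, and suppose that $p>\varphi^{\mu+1}(d)$.
Then every central $q$-element $c$ of $P_j$ has trivial image in every quotient $G\in\cC(q,d)$ of $P_j$.
\end{prop}

\begin{proof}
We use induction on $j$, for all $\mu$ and $d$ at once. The case $j=0$ is trivial.
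Let $j\geq1$, and use the notation of Section \ref{sec:center} for $f_j$.
By the induction hypothesis,
\begin{equation}\label{ind}
\text{$\ov c$ dies in every quotient of $P_{j-1}$ which lies in $\cC(q,d)$.}
\end{equation}

\medskip\noindent\emph{Case 1: $f_j$ is isotrivial.}
The group $H$ of Lemma \ref{lem:iso} is trivial if $j=1$, and embeds in $\GL_{2g_j}(\F_3)\times S_{r_j}$ otherwise. So $H\in\cV(d)$.

Let $U$ be the kernel of $P_j\to\Aut(\pi)$.
It contains $c$, commutes with $\pi$, and meets $\pi$ trivially. Moreover $P_j/\pi U=H$.
Put $U_0=\mathrm{Ker}(U\to G)$ and $G'=P_j/\pi U_0$.
Then $G'$ is a finite quotient of $P_{j-1}$, and $U/U_0$ embeds in both $G$ and $G'$.

Let $G_U$ and $G_\pi$ be the images of $U$ and $\pi$ in $G$.
The kernel of $G'\to(G/G_\pi)\times H$ is isomorphic to $G_U\cap G_\pi$, which is abelian.
Dividing $G'$ by the prime-to-$q$ part of this kernel gives a group in $\cC(q,d)$, in which $c$ dies by \eqref{ind}.
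Since $c$ is a $q$-element, it already dies in $G'$. Thus $c\in U_0$, as required.

\medskip
In the remaining cases $j\geq2$.
Consider any irreducible $\Q_q$-representation $V$ of $G$ on which $c$ acts nontrivially.
By \eqref{ind} it is not a representation of $P_{j-1}$, so $V^\pi=0$.
By Lemma \ref{lem:class} and $p>\varphi(d)$, the group $\Delta_{j-1}$ acts on $W=H^1(\pi,V)$ through $P_{j-1}$.
By Lemma \ref{lem:key}, $\ov c-1$ is invertible on $W$.

\medskip\noindent\emph{Case 2: $j$ is exceptional.}
If such a $V$ exists, then $\ov c$ survives in a finite quotient of the image of $P_{j-1}$ in $\GL(W)$. This quotient lies in $\cC(q,\varphi(d))$.
That contradicts the induction hypothesis for $\mu-1$ and $\varphi(d)$.
So there is no such $V$, and $c$ dies in $G$.

\medskip\noindent\emph{Case 3: $X_j$ is proper and $f_j$ has a section $s$.}
If such a $V$ exists, then $\ov c$ acts nontrivially on $s^*V$ by Lemma \ref{lem:section}.
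But $P_{j-1}$ acts on $s^*V$ through a subgroup of $G$. This contradicts \eqref{ind}.

\medskip\noindent\emph{Case 4: the divisor of cusps of $f_j$ has a section.}
Let $I\subset\pi$ be an inertia subgroup of the corresponding cusp.
Let $D\subset\Delta_j$ be the group of elements which fix $I$ pointwise.
The cusp is rational over $X_{j-1}$, and the ground field is separably closed. So $D$ maps onto $\Delta_{j-1}$.

For $V$ as above, the restriction map
\[
W\to H^1(I,V)\cong V_I
\]
is surjective, because $H^2_c(F_j,V)=V_\pi(-1)=0$.
It is $D$-equivariant, and $D$ acts on $V_I$ through its image in $G$.
So $V_I$ is a quotient of $W$ on which $P_{j-1}$ acts through a subquotient of $G$.
By \eqref{ind}, $\ov c$ acts trivially on $V_I$.
But $\ov c-1$ is invertible on $W$. Hence $V_I=0$.

Let $G_I$ be the image of $I$ in $G$.
We have shown that $c$ acts trivially on every irreducible constituent of $\Q_q[G/G_I]$.
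So the image of $c$ in $G$ lies in $G_I$.
This holds for every quotient of $P_j$ in $\cC(q,d)$.

Since $|\GL_b(\F_q)|\leq d_0$, all finite quotients of $\Aut(\pi^q)$ lie in $\cC(q,d)$.
In particular $\Delta_j$ acts on $\pi^q$ through $P_j$, and $c$ acts trivially.
Apply the result of the previous paragraph to all finite quotients of the image of $P_j$ in $G\times\Aut(\pi^q)$.
By compactness, some $x\in I$ has the same image in $G\times\Aut(\pi^q)$ as $c$.
Since $c$ is a $q$-element, we may replace $x$ by its $q$-part.
The pro-$q$ part of $I$ embeds in $\pi^q$, hence in $\Aut(\pi^q)$.
Therefore $x=1$, and $c$ dies in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Assume (B), and use the setting of Section \ref{sec:first}.
Let $\tau\in I_\xi$.
The group $\Out(\pi_1(F_m)^3)$ has a normal pro-$3$ subgroup whose quotient embeds in $\GL_b(\F_3)$. In particular it is pro-$p'$.
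By Proposition \ref{prop:first} with $l=3$, the image of $\tau$ in it is that of a central element $c\in P_{m-1}$.

Let $c_q$ be the $q$-part of $c$.
By Proposition \ref{prop:uniform} with $d=d_0$, the element $c_3$ dies in $\Out(\pi_1(F_m)^3)$.
For $q\neq3$, the element $c_q$ dies in $\GL_b(\F_3)$. This follows from the same proposition if $q\leq3^b$, and from the order of the group otherwise.
Hence $c_q$ dies in $\Out(\pi_1(F_m)^3)$ too.

So $\tau$ has trivial outer action. By Proposition \ref{prop:dvr}.1, $f_m$ has good reduction at $\xi$.
\end{proof}

\section{Appendix: An example in small residue characteristic}

\begin{exam}\label{ex}
Let $g\geq2$ and let $p\leq2g+1$ be a prime.
There is a proper curve $F$ over $\ov\Q$, of genus between $2$ and $g$, with an automorphism $\sigma$ of order $p$ such that $F/\langle\sigma\rangle\cong\mathbb P^1$.
One can take $y^2=x^p-1$ for $p\geq5$, and $y^2=x^6-1$ for $p=2,3$.

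Let $K$ be a sufficiently large finite extension of $\Q_p$, and let $C$ be a proper curve of genus $2$ over $K$ with good reduction.
The group $H^1(C_{K^{\sep}},\Z/p)$ has order $p^4$, while the corresponding group for the special fiber has order at most $p^2$.
So we may choose a geometrically connected \'etale $\Z/p$-cover $C'\to C$ which does not extend to an \'etale cover of the smooth model over any finite extension of $K$.
Put
\[
X=(F\times C')/(\Z/p)\longrightarrow C.
\]
This is a proper isotrivial hyperbolic polycurve of dimension $2$.

We first show that $P_X\to P_C$ is an isomorphism. We may work with topological fundamental groups over $\mathbb C$.
A fixed point of $\sigma$ gives $\pi_1(X)=\pi_1(F)\rtimes\pi_1(C)$, where $\pi_1(C)$ acts through $\langle\sigma\rangle$.
Let $Q$ be a finite quotient of order prime to $p$.
The groups $\pi_1(C')$ and $\pi_1(C)$ have the same image in $Q$, and the former centralizes $\pi_1(F)$.
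So $\pi_1(F)\to Q$ is $\sigma$-invariant, and it extends to $\pi_1(F)\rtimes\langle\sigma\rangle$.
This is the orbifold fundamental group of a sphere with cone points of order $p$, and it is generated by elements of order $p$.
Hence $\pi_1(F)$ dies in $Q$, as claimed.
Since $C$ has good reduction, $X$ satisfies (B).

Let $l\neq p$ be an odd prime. Over a large enough finite extension of $K$, the cover of $C$ which trivializes the local system $H^1(F,\F_l)$ is $C'$.
If (A) held over some finite extension, this cover would extend to an \'etale cover of the smooth model of $C$.
So (A) fails over every finite extension of $K$.

Finally, let $X'$ be the twist of $X$ by the automorphism $\sigma\times1$ and a ramified character $\mathrm{Gal}(K^{\sep}/K)\to\Z/p$.
It also satisfies (B), because $P_{X'}\cong P_C$.
The automorphism $\sigma\times1$ has no invariants on the nonzero summand
\[
\big(H^1(F_{K^{\sep}},\Q_l)\otimes H^1(C'_{K^{\sep}},\Q_l)\big)^{\Z/p}\subset H^2(X_{K^{\sep}},\Q_l).
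\]
So $X$ and $X'$ cannot both have unramified $H^2$.
At least one of them satisfies (B) and has no proper smooth model.
\end{exam}

\end{document}
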